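\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[margin=28mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defini}[theo]{Definition}
\newtheorem{hypo}[theo]{Hypothesis}
\newtheorem{notat}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\bp}{{\boldsymbol{\pi}}}
\newcommand{\bs}{{\boldsymbol{\sigma}}}

\title{Sandpiles and symbolic covers of algebraic $\ZM^d$-actions:\\
failure of soficity in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
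Einsiedler and Schmidt associated a subshift $V^*$ of the same entropy to the algebraic
$\ZM^d$-action defined by an expansive Laurent polynomial $f$.
They proved that this cover is sofic when $d=1$, and left the general case open.
We show that the statement is false for every $d\ge 2$.

We consider polynomials $f=\gamma-\sum_{s\in S}a_su^s$ with $a_s>0$ and
$\gamma\ge\sum_s a_s$, where $S$ is a symmetric generating set of $\ZM^d$.
We prove that the sandpile shift of $f$ is sofic if and only if $d=1$ or the Cayley graph of
$S$ is planar.
In all the other cases, and when $\gamma>\sum_s a_s$, the cover $V^*$ is not sofic, for any
order and any interval of at least $\gamma$ digits used to define it.
In particular, the recurrent configurations of the classical sandpile model on $\ZM^d$ form a
sofic shift exactly when $d\le 2$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

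This article is about the arithmetic coding of $\ZM^d$-actions by automorphisms of compact
abelian groups.
We ask whether the standard coding can be generated by local rules, as it can for a single
automorphism.

\subparagraph{Symbolic covers}
Let $R_d=\ZM[u_1^{\pm1},\ldots,u_d^{\pm1}]$.
A polynomial $f=\sum_m f_mu^m\in R_d$ acts on configurations by
$(f\cdot v)_x=\sum_m f_mv_{x-m}$, and $\ZM^d$ acts by translations on the compact group
\[
X_f=\bigl\{ z\in(\RM/\ZM)^{\ZM^d}\ :\ f\cdot z=0 \bigr\}.
\]
This action is expansive when $f$ has no zero on the unit torus.
Then $f$ has an inverse in $\ell^1(\ZM^d)$, and $\xi(v)=f^{-1}\cdot v \bmod 1$ maps the bounded
integer configurations onto $X_f$; see \cite{ES97,LS99}.
For $N$ large, the full shift $V=\{0,\ldots,N\}^{\ZM^d}$ is already mapped onto $X_f$.
This coding is redundant, since $v$ and $v-fh$ have the same image for all $h\in R_d$.
The redundancy is removed by keeping only the configurations which cannot be reduced:
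\begin{equation}\label{eq-Vstar}
V^*=\bigl\{ v\in V\ :\ v-fh\notin V \text{ for all } h\in P \bigr\},
\end{equation}
where $P$ is the set of lexicographically positive elements of $R_d$.

For $d=1$, hyperbolic toral automorphisms have Markov partitions \cite{Bow70}, and $V^*$ is an
arithmetic substitute for the associated coding.
It is defined by infinitely many forbidden patterns.
To play the same role as a Markov coding, it should be \emph{sofic}, that is, a factor of a shift
of finite type.

\subparagraph{Sandpiles}
The abelian sandpile model \cite{BTW87,Dhar90} provides another family of subshifts.
On $\ZM^d$, with threshold $\gamma\ge 2d$, its recurrent configurations are the
$r\in\{0,\ldots,\gamma-1\}^{\ZM^d}$ which pass Dhar's burning test: every finite nonempty set $F$
contains a site $x$ such that $r_x$ is at least the number of neighbours of $x$ in $F$.
Again there are infinitely many constraints.
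The model is related to $X_f$ for $f=\gamma-\sum_i(u_i+u_i^{-1})$.

\medskip
We address the two following questions.
\begin{itemize}
\item Is the cover $V^*$ always sofic?
\item On which lattices is the sandpile shift sofic?
\end{itemize}

\subsection{Previous work}

Kenyon and Vershik \cite{KV98} constructed sofic arithmetic codings of hyperbolic toral
automorphisms.
Einsiedler and Schmidt \cite{ES97} introduced the covers $V^*$ for $\ZM^d$-actions, and proved
that they are mapped onto $X_f$ and have the same entropy.
They showed that these covers are sofic for $d=1$.
For $d\ge2$ they obtained soficity only in particular examples, and to our knowledge the first
question has remained open since.

Schmidt and Verbitskiy \cite{SV09} proved that the sandpile shifts of $\ZM^d$, critical and
dissipative, are equal entropy covers of algebraic actions.
Strasser \cite{Str17} studied such covers for more general sandpile polynomials.
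On the second question, J\'arai and Lyons \cite{JL07} proved soficity for sandpiles on ladders
$G\times\ZM$, with $G$ finite.
Differences between planar and non-planar sandpiles are also familiar in complexity theory
\cite{MN99,GG06}.

Our proofs use three known ideas.
The first is the correspondence between sandpile configurations and acyclic orientations
\cite{Dhar90,BCT10}.
The second is the argument by which Kari and Moore \cite{KM01} showed that pictures of acyclic
graphs with crossings are not recognizable by tiling systems: they encode permutations, and cut
and paste.
The third is that global properties of this kind can be certified locally in the plane, as in
Reinhardt's theorem on connected pictures \cite{Rei98}.

\subsection{Present work}

We work with polynomials
\[
f=\gamma-\sum_{s\in S}a_su^s, \qquad a_s\ge1, \qquad \gamma\ge\delta:=\sum_{s\in S}a_s,
\]
where $S$ is a finite symmetric generating set of $\ZM^d$ (Hypothesis~\ref{hyp-f}).
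Let $\Gamma$ be the Cayley graph of $S$, and $\Sigma_f$ the sandpile shift of $f$
(Definition~\ref{def-sandpile}).
If $\gamma>\delta$, then $X_f$ is expansive.
We prove the following (Theorem~\ref{thm-main} and Corollary~\ref{cor-ES}).

\medskip
\noindent{\bf Theorem}
{\em The sandpile shift $\Sigma_f$ is sofic if and only if $d=1$ or $\Gamma$ is planar.
If $d\ge2$, $\Gamma$ is not planar and $\gamma>\delta$, then $V^*$ is not sofic for any
$N\ge\gamma-1$.
In particular, for every $d\ge2$ there are expansive polynomials whose Einsiedler--Schmidt cover
is not sofic.}
\medskip

For $d\ge 2$ there are only two planar graphs $\Gamma$, the square and the triangular lattices
(Lemma~\ref{lem-planar}).
All the other ones contain two parallel copies of the square grid.
We use these two layers to build acyclic orientations of a box of side about $n$, which impose
the same permutation of a set of marked sites on both sides of a wall
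(Section~\ref{ssect-perm}).
There are $\exp\bigl((1+o(1))\,n^{d-1}\log n\bigr)$ such orientations, whereas a shift of finite
type has only $\exp(O(n^{d-1}))$ states on the boundary of half of the box.
So two different orientations can be pasted, and the result has a directed cycle.

The crossing paths in this construction may be adjacent to one another, because they are all
ordered consistently.
No gadget transmitting two independent signals is needed.
This is why the argument applies to every non-planar $\Gamma$, including the Moore neighbourhood,
for which such gadgets do not exist \cite{GG06}.

\subsection{Perspectives}

Our negative results concern the covers $V^*$ and $\Sigma_f$.
They do not exclude that $X_f$ has other sofic covers of the same entropy.
We do not decide whether $V^*$ is sofic for the two planar graphs: it contains $\Sigma_f$, but it
can be larger.
It would also be interesting to treat polynomials whose support is not symmetric, or whose
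coefficients $a_s$ have both signs.

\section{Sandpile polynomials and their subshifts}

In this section we define the two families of subshifts, and we compare their finitely supported
points.
We then determine which Cayley graphs of $\ZM^d$ are planar.

\subsection{Some notions on subshifts}

Distances in $\ZM^d$ are measured with the sup norm $\|\cdot\|$.

\begin{defini}
Let $A$ be a finite set.
\begin{itemize}
\item A \emph{subshift} is a closed translation invariant subset of $A^{\ZM^d}$.
\item It is \emph{of finite type, with range $r$}, if it consists of the configurations whose
restrictions to all translates of $\{0,\ldots,r\}^d$ belong to a given list.
\item A subshift $Z$ is \emph{sofic} if $Z=\varphi(Y)$, where $Y$ is of finite type and $\varphi$
is continuous and commutes with translations.
\end{itemize}
\end{defini}

After recoding $Y$, one can assume that $\varphi$ is a \emph{one-block map}, which means that
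$\varphi(y)_x$ depends only on $y_x$.
Products and factors of sofic shifts are sofic, and so is the intersection of a sofic shift with a
shift of finite type.

\begin{notat}
For $B\subset\ZM^d$ and $R>0$, we let $\partial_RB$ be the set of sites at distance at most $R$
from both $B$ and $\ZM^d\setminus B$.
\end{notat}

\begin{lemma}\label{lem-paste}
Let $Y$ be of finite type with range $r\le R$, and let $y,y'\in Y$ agree on $\partial_RB$.
Then the configuration equal to $y$ on $B$ and to $y'$ outside $B$ belongs to $Y$.
\end{lemma}

\begin{proof}
A translate of $\{0,\ldots,r\}^d$ is contained in $B$, in its complement, or in $\partial_RB$.
In each case the new configuration agrees on it with $y$ or with $y'$.
\end{proof}

\subsection{Sandpile shifts and reduced covers}

The following hypothesis holds throughout the paper.

\begin{hypo}\label{hyp-f}
We have $f=\gamma-\sum_{s\in S}a_su^s$, where:
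\begin{enumerate}[(i)]
\item $S\subset\ZM^d\setminus\{0\}$ is finite, satisfies $S=-S$, and generates $\ZM^d$;
\item the $a_s$ are positive integers, with sum $\delta$;
\item $\gamma$ is an integer, and $\gamma\ge\delta$.
\end{enumerate}
We call $f$ \emph{dissipative} if $\gamma>\delta$, and \emph{critical} if $\gamma=\delta$.
\end{hypo}

We do not assume that $a_s=a_{-s}$.
A dissipative polynomial has no zero on the unit torus.

\begin{notat}
The graph $\Gamma$ has vertex set $\ZM^d$, and $x,y$ are neighbours if $x-y\in S$.
For $x\in\ZM^d$ and $F\subset\ZM^d$ we set
\[
a(x,F)=\sum_{s\in S,\ x-s\in F}a_s .
\]
Finitely supported integer configurations are identified with elements of $R_d$.
\end{notat}

\begin{defini}\label{def-sandpile}
Let $v$ be a configuration of nonnegative integers.
A finite nonempty set $F\subset\ZM^d$ \emph{fires} for $v$ if
\[
v_x\ge\gamma-a(x,F)\qquad\text{for all } x\in F .
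\]
The configuration $v$ is \emph{superstable} if no set fires for it.
The \emph{sandpile shift} $\Sigma_f$ is the set of superstable configurations.
\end{defini}

Taking for $F$ a single site, one sees that $\Sigma_f\subset\{0,\ldots,\gamma-1\}^{\ZM^d}$.
It is clearly a subshift.
With $r_x=\gamma-1-v_x$, superstability says that each $F$ contains a site with $r_x\ge a(x,F)$,
which is the burning test.
So $\Sigma_f$ is the shift of recurrent configurations, up to a renaming of the symbols.

\begin{defini}\label{def-cone}
A \emph{cone} is a set $P\subset R_d$ such that:
\begin{enumerate}[(i)]
\item $u^mP=P$ for all $m\in\ZM^d$;
\item $P$ contains all nonzero polynomials with nonnegative coefficients;
\item every element of $P$ has at least one positive coefficient.
\end{enumerate}
Given a cone $P$ and an integer $N\ge\gamma-1$, the \emph{reduced cover} $V^*$ is the subset of
$V=\{0,\ldots,N\}^{\ZM^d}$ defined by~\eqref{eq-Vstar}.
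\end{defini}

For each $h$, the condition $v-fh\in V$ involves finitely many coordinates of $v\in V$.
Hence $V^*$ is a subshift.

\begin{rem}\label{rem-conventions}
For any translation invariant total order on $\ZM^d$, the polynomials with positive leading
coefficient form a cone.
This includes the lexicographic order and its reverse.
Replacing the digits by another interval of the same length only renames the symbols.
So does replacing $P$ by $-P$, through $v_x\mapsto N-v_x$.
Finally, Hypothesis~\ref{hyp-f} is invariant under $u\mapsto u^{-1}$.
Our results are therefore independent of the conventions used to define $V^*$.
\end{rem}

The next lemma is a version of a standard fact on chip-firing; compare \cite{GK15}.

\begin{lemma}\label{lem-finite}
Assume that $f$ is dissipative.
A finitely supported $v\in V$ belongs to $V^*$ if and only if it is superstable.
\end{lemma}

\begin{proof}
Assume that $v-fh\in V$ for some $h\in P$.
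Let $M\ge1$ be the largest coefficient of $h$, and let $F=\{x: h_x=M\}$.
This set is finite and nonempty.
For $x\in F$ we have
\begin{align*}
v_x\ \ge\ (fh)_x\ &\ge\ \gamma M-a(x,F)\,M-\bigl(\delta-a(x,F)\bigr)(M-1)\\
&=\ (\gamma-\delta)M+\delta-a(x,F)\ \ge\ \gamma-a(x,F).
\end{align*}
So $F$ fires, and $v$ is not superstable.

Conversely, assume that $F$ fires for $v$.
Then $v-f\sum_{x\in F}u^x$ is nonnegative and finitely supported.
As long as some site $x$ has a value at least $\gamma$, subtract $fu^x$.
This keeps the configuration nonnegative, and lowers the sum of its values by
$\gamma-\delta\ge1$, so the process stops.
It ends with a configuration $v-fh$ with values in $\{0,\ldots,\gamma-1\}$, where $h$ is nonzero
and has nonnegative coefficients.
Thus $h\in P$ and $v-fh\in V$, so that $v\notin V^*$.
\end{proof}

\subsection{Planar and non-planar Cayley graphs}

\begin{lemma}\label{lem-planar}
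Let $d\ge2$. Exactly one of the following holds.
\begin{enumerate}[(i)]
\item We have $d=2$ and, in some basis of $\ZM^2$, the set $S$ is $\{\pm e_1,\pm e_2\}$ or
$\{\pm e_1,\pm e_2,\pm(e_1+e_2)\}$.
\item There are linearly independent $b_1,\ldots,b_d\in S$, and there is $c\in S$ which does not
belong to $\ZM b_1+\ZM b_2$.
\end{enumerate}
The graph $\Gamma$ is planar in case (i), and is not planar in case (ii).
\end{lemma}

\begin{proof}
If $d\ge3$, choose any $d$ independent vectors in $S$ and take $c=b_3$.
Assume that $d=2$ and that (ii) fails.
Then any two independent vectors of $S$ generate $S$, and hence form a basis of $\ZM^2$.
We may assume that $e_1,e_2\in S$.
Taking determinants with $e_1$ and $e_2$ gives $S\subset\{-1,0,1\}^2$.
The vectors $e_1+e_2$ and $e_1-e_2$ do not form a basis, so they are not both in $S$.
Changing the sign of $e_2$ if needed, we obtain (i).

In case (i), $\Gamma$ is the square or the triangular lattice.
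In case (ii), the sets $\Lambda=\ZM b_1+\ZM b_2$ and $\Lambda+c$ carry two disjoint square grids,
and each $x\in\Lambda$ is a neighbour of $x+c$.
Contracting $\Lambda+c$ gives a vertex adjacent to all vertices of a square grid.
The grid is not outerplanar, so $\Gamma$ is not planar.
\end{proof}

\section{Acyclic orientations}

We first translate superstability in terms of orientations of $\Gamma$.
We then show that acyclicity can be certified locally in dimension one and in the plane.
In the remaining cases we construct a large family of acyclic orientations.

\subsection{Orientations and superstable configurations}

\begin{defini}
For $U\subset\ZM^d$, an \emph{orientation of $U$} is a choice of a direction for each edge of
$\Gamma$ with both ends in $U$.
It is \emph{acyclic} if it has no finite directed cycle.
Given an orientation $\Oo$ of $U$ and $x\in U$, we set
\[
\out_\Oo(x)=a\bigl(x,\{y\in U : x\to y\}\bigr).
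\]
We denote by $\Aa$ the set of acyclic orientations of $\ZM^d$.
\end{defini}

Recording at each site the directions of the incident edges makes $\Aa$ a subshift.
If $\Oo$ is acyclic, any finite nonempty $F\subset U$ contains a site $x$ which receives no edge
from $F$.
This site satisfies
\begin{equation}\label{eq-source}
a(x,F)\le\out_\Oo(x).
\end{equation}

\begin{lemma}\label{lem-burning}
A nonnegative configuration $v$ is superstable if and only if there is $\Oo\in\Aa$ such that
$v_x+\out_\Oo(x)\le\gamma-1$ for all $x$.
Consequently, if $\Aa$ is sofic then so is $\Sigma_f$.
\end{lemma}

\begin{proof}
If $\Oo$ exists, no set fires, by~\eqref{eq-source}.
Conversely, let $v$ be superstable and let $U$ be finite.
Remove the sites of $U$ one at a time.
When the remaining set is $F$, choose $x\in F$ with $v_x+a(x,F)\le\gamma-1$, which exists because
$F$ does not fire.
Direct each edge away from the end which is removed first.
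This is an acyclic orientation of $U$ which satisfies the inequalities on $U$.
Let $U$ increase to $\ZM^d$, and take a limit point of these orientations.

The pairs $(\Oo,v)$ as in the statement are selected in the product of $\Aa$ and a full shift by
a local condition, and they project onto $\Sigma_f$.
\end{proof}

\begin{lemma}\label{lem-config}
Let $U$ be a finite set such that every site outside $U$ is the origin of an infinite simple path
of $\Gamma$ avoiding $U$.
Let $\Oo$ be an orientation of $U$ with $\out_\Oo\le\gamma-1$, and define
\begin{equation}\label{eq-w}
w(\Oo)_x=\begin{cases}\gamma-1-\out_\Oo(x)&\text{if } x\in U,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Then $w(\Oo)$ is superstable if and only if $\Oo$ is acyclic.
\end{lemma}

\begin{proof}
Assume that $\Oo$ is acyclic and that $F$ fires.
If $x\in F\setminus U$, then $a(x,F)\ge\gamma\ge\delta$, so all neighbours of $x$ are in $F$.
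Following an infinite path from $x$ which avoids $U$, we find that $F$ is infinite, which is
absurd.
So $F\subset U$, and a site satisfying~\eqref{eq-source} contradicts the fact that $F$ fires.

Assume now that $\Oo$ has a directed cycle.
Let $F$ be the set of sites which can be reached from this cycle by a directed path.
For $x\in F$, all the edges leaving $x$ end in $F$, and at least one edge arrives at $x$ from $F$.
Hence $a(x,F)\ge\out_\Oo(x)+1$, that is $w(\Oo)_x\ge\gamma-a(x,F)$.
So $F$ fires.
\end{proof}

\subsection{Dimension one and the planar lattices}

\begin{proposi}\label{prop-dim1}
If $d=1$, then $\Aa$ is sofic.
\end{proposi}

\begin{proof}
Let $r=\max S$, and let $\Gamma'\supset\Gamma$ be the graph which joins all distinct integers at
distance at most $r$.
The orientations of $\Gamma'$ without directed triangles form a shift of finite type $Y$.
We show that restriction to $\Gamma$ maps $Y$ onto $\Aa$.

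An element of $\Aa$ generates a partial order on $\ZM$.
Any total order extending it defines an element of $Y$ with the right restriction.
Conversely, assume that an element of $Y$ has a directed cycle, and take a shortest one.
It has length at least $4$.
Let $x$ be its smallest vertex, and let $y\to x\to z$ be the adjacent edges of the cycle.
Both $y$ and $z$ lie in $(x,x+r]$, so they are neighbours in $\Gamma'$.
If $z\to y$ there is a directed triangle, and if $y\to z$ there is a shorter cycle.
Both are impossible.
\end{proof}

\begin{proposi}\label{prop-planar}
If $\Gamma$ is the square or the triangular lattice, then $\Aa$ is sofic.
\end{proposi}

\begin{proof}
Draw $\Gamma$ in the plane with regular faces, and draw the dual graph by joining the centres of
adjacent faces by segments.
Given an orientation $\Oo$ of $\Gamma$, let $\Oo^+$ be the orientation of the dual graph in which
each dual edge crosses the corresponding edge of $\Gamma$ from its left to its right.
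Let $\Oo^-$ be the opposite orientation.
Call a finite nonempty set of faces a \emph{trap} for $\Oo^\pm$ if no edge of $\Oo^\pm$ leaves it.

\smallskip
\emph{Step 1: $\Oo$ is acyclic if and only if neither $\Oo^+$ nor $\Oo^-$ has a trap.}
The faces enclosed by a simple directed cycle form a trap for one of the two orientations.
Conversely, a trap lies on the same side of all its boundary edges.
These edges, directed by $\Oo$, thus form the oriented boundary of the trap or its opposite.
At each vertex, as many of them arrive as leave.
So they contain a directed cycle.

\smallskip
\emph{Step 2: an orientation of the dual graph has no trap if and only if there is a map $p$ on
the faces, without periodic points, such that $\phi\to p(\phi)$ is an edge for every face $\phi$.}
If $p$ exists, its forward orbits are infinite, so there is no trap.
Conversely, assume that there is no trap, and let $K$ be a finite set of faces.
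From each $\phi\in K$ some directed path leaves $K$.
Let $p_K(\phi)$ be the first step of a shortest one.
The map $p_K$ has no periodic orbit inside $K$.
As $K$ increases to the set of all faces, any limit point of the $p_K$ is suitable.

\smallskip
\emph{Step 3: the absence of periodic points can be certified locally.}
Let $p$ send each face to an adjacent face, with $p^2(\phi)\ne\phi$ for all $\phi$.
The dual path $\phi,p(\phi),p^2(\phi)$ turns by an angle $\kappa(\phi)\,\theta$ in $(-\pi,\pi)$,
where $\kappa(\phi)$ is an integer, $\theta=\pi/2$ for the square lattice, and $\theta=\pi/3$ for
the triangular one.
We claim that $p$ has no periodic point if and only if there is a labelling $\ell$ of the faces by
$\ZM/5\ZM$ such that
\begin{equation}\label{eq-turn}
\ell(p(\phi))=\ell(\phi)+\kappa(\phi)\qquad\text{for all }\phi .
\end{equation}
A periodic orbit is a simple closed polygon, so its total turning is $\pm2\pi$.
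The sum of $\kappa$ along it is then $\pm4$ or $\pm6$, which is incompatible
with~\eqref{eq-turn}.
If there is no periodic orbit, the edges $\{\phi,p(\phi)\}$ form a forest, and~\eqref{eq-turn} can
be solved on each tree.

\smallskip
Consider now the tuples $(\Oo,p^+,\ell^+,p^-,\ell^-)$ where $p^\pm$ follows the edges of
$\Oo^\pm$, has no orbit of period two, and satisfies~\eqref{eq-turn} with $\ell^\pm$.
There are finitely many faces up to translation, and all the conditions are local.
So these tuples form a shift of finite type.
By the three steps, its projection on the first coordinate is $\Aa$.
\end{proof}

\subsection{Orientations built from permutations}\label{ssect-perm}

In this section we assume that $d\ge2$ and that $\Gamma$ is not planar.
We fix $b_1,\ldots,b_d$ and $c$ as in Lemma~\ref{lem-planar}~(ii), with $c=b_3$ if $d\ge3$.

\begin{notat}
Write each $x\in\ZM^d$ as $x=\sum_it_i(x)\,b_i$, with rational coordinates $t_i(x)$.
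Replacing $c$ by $-c$ if necessary when $d=2$, we assume that $t_2(c)\ge0$.
Let $\tau$ be an integer such that $|t_i(c)|\le\tau$ for all $i$.
For $n\ge2$, set $L=(4+\tau)n$ and
\begin{align*}
U&=\bigl\{x\in\ZM^d\ :\ 0\le t_2(x)\le L,\ \ |t_i(x)|\le L \text{ for } i\ne2\bigr\},\\
B&=\bigl\{x\in U\ :\ t_1(x)\le0\bigr\}.
\end{align*}
\end{notat}

A site outside $U$ violates one of the inequalities, and it stays outside $U$ when one repeatedly
adds the appropriate vector $\pm b_i$.
So Lemma~\ref{lem-config} applies to $U$.

\paragraph{Slabs and ports}
If $d=2$, let $I$ consist of a single index $m$, and set $z_m=0$.
If $d\ge3$, let $I$ be the set of $m=(m_3,\ldots,m_d)\in\{0,\ldots,n-1\}^{d-2}$, and set
$z_m=2m_3b_3+\sum_{i\ge4}m_ib_i$.
In both cases $|I|=n^{d-2}$.
The \emph{slab} of index $m$ consists of the sites
\[
[i,j,\varepsilon]_m=z_m+ib_1+jb_2+\varepsilon c,\qquad
|i|\le n,\quad 0\le j\le3n+1,\quad \varepsilon\in\{0,1\}.
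\]
These sites belong to $U$.
They are distinct for distinct values of $(m,i,j,\varepsilon)$, by the choice of $c$.
Changing one of $i,j,\varepsilon$ by one moves along an edge of $\Gamma$.
For $0\le q\le n$, we call $[0,3q,0]_m$ the \emph{port} number $q$ of the slab.

\begin{defini}\label{def-paths}
Let $\pi$ be a permutation of $\{1,\ldots,n\}$, extended by $\pi(0)=0$.
Fix a slab, and drop its index.
For $1\le k\le n$, put $p=\pi(k-1)$ and $q=\pi(k)$.
The \emph{left path} $\lambda_k$ and the \emph{right path} $\rho_k$ go from port $p$ to port $q$,
by straight segments through the following sites:
\begin{align*}
\lambda_k:\quad&[0,3p,0],\ [-k,3p,0],\ [-k,3p,1],\ [-k,3q+1,1],\ [-k,3q+1,0],\ [0,3q+1,0],\
[0,3q,0];\\
\rho_k:\quad&[0,3p,0],\ [k,3p,0],\ [k,3p,1],\ [k,3q-1,1],\ [k,3q-1,0],\ [0,3q-1,0],\ [0,3q,0].
\end{align*}
\end{defini}

\begin{figure}[htp]
\begin{center}
\begin{tikzpicture}[xscale=1.3,yscale=0.55,thick]
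\draw (0,0)--(-1,0); \draw[dashed] (-1,0)--(-1,7); \draw[->] (-1,7)--(0,7)--(0,6.25);
\draw (0,6)--(-2,6); \draw[dashed] (-2,6)--(-2,4); \draw[->] (-2,4)--(0,4)--(0,3.25);
\draw (0,0)--(1,0); \draw[dashed] (1,0)--(1,5); \draw[->] (1,5)--(0,5)--(0,5.75);
\draw (0,6)--(2,6); \draw[dashed] (2,6)--(2,2); \draw[->] (2,2)--(0,2)--(0,2.75);
\foreach \y in {0,3,6} \node at (0,\y) {$\bullet$};
\node[below] at (0,0) {\small $0$};
\node[left] at (0,3) {\small $1$};
\node[above right] at (0,6) {\small $2$};
\node[left] at (-1,1.5) {\small $\lambda_1$};
\node[left] at (-2,5) {\small $\lambda_2$};
\node[right] at (1,1) {\small $\rho_1$};
\node[right] at (2,4) {\small $\rho_2$};
\end{tikzpicture}
\end{center}
\caption{\small The paths for $n=2$ and $\pi(1)=2$, $\pi(2)=1$. Solid segments are in the layer
$\varepsilon=0$, and dashed ones in the layer $\varepsilon=1$.}
\label{fig-paths}
\end{figure}

See Figure~\ref{fig-paths} for an example.
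These $2n$ paths are simple, their interior vertices are not ports, and no interior vertex belongs
to two of them.
Indeed, in the layer $\varepsilon=1$ each path has its own column $i=\pm k$.
In the layer $\varepsilon=0$, each row $j=3q\pm1$ is used by at most one path.
A row $j=3p$ is used by at most one left path and one right path, which leave port $p$ in opposite
directions.
Note also that
\begin{equation}\label{eq-sides}
t_1\le\tau\ \text{ on the left paths},\qquad t_1\ge-\tau\ \text{ on the right paths}.
\end{equation}

\begin{lemma}\label{lem-orient}
Let $\bp=(\pi_m)_{m\in I}$ be a family of permutations of $\{1,\ldots,n\}$.
There is an acyclic orientation $\Oo_\bp$ of $U$ such that:
\begin{enumerate}[(i)]
\item for each $m$, the left and right paths of $\pi_m$ in the slab of index $m$ are directed
paths;
\item $\out_{\Oo_\bp}(x)\le\gamma-1$ for all $x\in U$.
\end{enumerate}
\end{lemma}

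\begin{proof}
We list the sites of $U$.
Treat the slabs one after the other.
In the slab of index $m$, begin with port $0$.
Then, for $k=1,\ldots,n$, list the interior vertices of $\lambda_k$ in their order along the path,
then those of $\rho_k$, and then port $\pi_m(k)$.
When all slabs have been treated, list the remaining sites of $U$ so that $t_2$ is nondecreasing.
Direct each edge from the earlier site to the later one.
This orientation is acyclic and satisfies (i).

For (ii), it is enough to show that each $x\in U$ has a neighbour which is earlier in the list or
outside $U$, since then $\out_{\Oo_\bp}(x)\le\delta-1$.
If $x$ is a port of number $0$, then $t_2(x)=0$ and $x-b_2\notin U$.
If $x$ is any other vertex of one of the paths, it has a predecessor on a path.
If $x$ is on no path, then $x-b_2$ is outside $U$, or on a path, or is one of the remaining sites
and has a smaller value of $t_2$.
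\end{proof}

We now show that two of these orientations cannot be pasted along the boundary of $B$ without
creating a cycle.
Set
\[
R_0=(\tau+2)\max_{s\in S}\|s\| .
\]

\begin{lemma}\label{lem-cycle}
Let $R\ge R_0$, and let $\bp\ne\bs$ be two families of permutations.
Assume that $\Oo_\bp$ and $\Oo_\bs$ agree on all edges of $U$ with both ends in $\partial_RB$.
Then the configuration equal to $w(\Oo_\bp)$ on $B$ and to $w(\Oo_\bs)$ outside $B$ is not
superstable.
\end{lemma}

\begin{proof}
Call an edge of $U$ \emph{common} if both its ends are in $\partial_RB$.
An edge of $U$ which joins $B$ to its complement is common.
So is any edge of $U$ with an end $x$ such that $|t_1(x)|\le\tau$, because $x-\tau b_1\in B$ and
$x+(\tau+1)b_1\notin B$.

Define an orientation $\Oo$ of $U$ by following $\Oo_\bp$ on the edges with at least one end in
$B$, and $\Oo_\bs$ on the other ones.
Since the edges joining $B$ to its complement are common, $\out_\Oo$ equals $\out_{\Oo_\bp}$ on
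$B$, and $\out_{\Oo_\bs}$ on $U\setminus B$.
So the configuration of the statement is $w(\Oo)$.
By Lemma~\ref{lem-config}, it remains to find a directed cycle in $\Oo$.

By~\eqref{eq-sides}, an edge of a left path with no end in $B$ is common.
Likewise, an edge of a right path with an end in $B$ is common.
Therefore the left paths of $\bp$ and the right paths of $\bs$ are all directed in $\Oo$.

Choose $m$ such that $\pi_m\ne\sigma_m$.
There are $q,q'\in\{1,\ldots,n\}$ such that $q$ comes before $q'$ in the list
$\pi_m(1),\ldots,\pi_m(n)$, and after $q'$ in the list $\sigma_m(1),\ldots,\sigma_m(n)$.
In the slab of index $m$, consecutive left paths of $\pi_m$ lead from port $q$ to port $q'$.
Consecutive right paths of $\sigma_m$ lead from port $q'$ back to port $q$.
This closed directed walk contains a directed cycle.
\end{proof}

\section{Soficity of the covers}

The negative results all follow from one statement, which only involves finitely supported
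configurations.

\begin{proposi}\label{prop-sofic}
Assume that $d\ge2$ and that $\Gamma$ is not planar.
Let $N\ge\gamma-1$, and let $Z\subset\{0,\ldots,N\}^{\ZM^d}$ be a sofic shift which contains all
finitely supported superstable configurations.
Then $Z$ contains a finitely supported configuration which is not superstable.
\end{proposi}

\begin{proof}
Write $Z=\varphi(Y)$, where $Y\subset A^{\ZM^d}$ is of finite type with range $r$, and $\varphi$
is a one-block map.
Let $R=\max(r,R_0)$.
For $n\ge2$, consider the sets $U$ and $B$ of Section~\ref{ssect-perm}.
The set $B$ consists of the lattice points of the dilate by $n$ of a fixed parallelepiped, and
each site of $\partial_RB$ is at distance at most $R$ from the boundary of this dilate.
Hence
\[
|\partial_RB|\le Cn^{d-1},
\]
with a constant $C$ which does not depend on $n$.

For each family $\bp$ of permutations, the configuration $w(\Oo_\bp)$ is finitely supported, and
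it is superstable by Lemmas~\ref{lem-orient} and~\ref{lem-config}.
So there is $y_\bp\in Y$ with $\varphi(y_\bp)=w(\Oo_\bp)$.
Associate with $\bp$ the restriction of $y_\bp$ to $\partial_RB$, together with the restriction of
$\Oo_\bp$ to the edges with both ends in $\partial_RB$.
These data take at most
\[
\bigl(2^{|S|}\,|A|\bigr)^{Cn^{d-1}}
\]
values.
On the other hand, the number of families $\bp$ is
\[
(n!)^{n^{d-2}}\ \ge\ (n/e)^{n^{d-1}} .
\]
For $n$ large, two distinct families $\bp$ and $\bs$ therefore have the same data.

By Lemma~\ref{lem-paste}, the configuration $y$ equal to $y_\bp$ on $B$ and to $y_\bs$ outside $B$
belongs to $Y$.
Its image $\varphi(y)\in Z$ equals $w(\Oo_\bp)$ on $B$, and $w(\Oo_\bs)$ outside $B$.
It is supported in $U$, and it is not superstable by Lemma~\ref{lem-cycle}.
\end{proof}

Putting the previous sections together gives the classification.

\begin{theo}\label{thm-main}
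Let $f$ satisfy Hypothesis~\ref{hyp-f}.
\begin{enumerate}[(i)]
\item The sandpile shift $\Sigma_f$ is sofic if and only if $d=1$, or $d=2$ and $\Gamma$ is the
square or the triangular lattice.
\item In all the other cases, if $f$ is dissipative, then the reduced cover $V^*$ is not sofic,
for every $N\ge\gamma-1$ and every cone $P$.
\end{enumerate}
\end{theo}

\begin{proof}
In the cases listed in (i), $\Aa$ is sofic by Propositions~\ref{prop-dim1} and~\ref{prop-planar}.
So $\Sigma_f$ is sofic by Lemma~\ref{lem-burning}.

In the other cases, $d\ge2$ and $\Gamma$ is not planar, by Lemma~\ref{lem-planar}.
The finitely supported points of $\Sigma_f$ are exactly the finitely supported superstable
configurations.
By Lemma~\ref{lem-finite}, the same holds for $V^*$ when $f$ is dissipative.
By Proposition~\ref{prop-sofic}, a subshift with this property is not sofic.
\end{proof}

This answers the first question of the introduction.

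\begin{coro}\label{cor-ES}
For every $d\ge2$, there is $f\in R_d$ with $X_f$ expansive, whose Einsiedler--Schmidt cover $V^*$
is not sofic for any $N\ge f_0-1$, where $f_0$ is the constant coefficient of $f$.
One can take
\[
f=10-(u_1^{-1}+1+u_1)(u_2^{-1}+1+u_2)\quad\text{if } d=2,\qquad
f=2d+1-\sum_{i=1}^d(u_i+u_i^{-1})\quad\text{if } d\ge3 .
\]
\end{coro}

\begin{proof}
These polynomials are dissipative, with $(\gamma,\delta)=(9,8)$ and $(2d+1,2d)$ respectively.
The first one satisfies Lemma~\ref{lem-planar}~(ii) with $b_1=(1,1)$, $b_2=(1,-1)$ and $c=(1,0)$.
Theorem~\ref{thm-main}~(ii) applies to both.
\end{proof}

Part (i) of the theorem, applied to the nearest neighbour graph, gives the following.

\begin{coro}
For any $\gamma\ge2d$, the recurrent configurations of the abelian sandpile model on $\ZM^d$ with
threshold $\gamma$ form a sofic shift if and only if $d\le2$.
\end{coro}

Finally, the dissipative sandpile cover cannot be made sofic by discarding configurations.
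A subshift is \emph{strongly irreducible} if any two of its patterns, on finite sets at a large
enough fixed distance from each other, occur together in one of its points.
We use the fact that a proper subshift of a strongly irreducible $\ZM^d$-subshift has strictly
smaller topological entropy \cite{CC12}.

\begin{coro}
Assume that $d\ge2$, that $\Gamma$ is not planar, and that $f$ is dissipative.
Then every sofic subshift of $\Sigma_f$ has entropy strictly smaller than that of $\Sigma_f$.
\end{coro}

\begin{proof}
Let $v,v'\in\Sigma_f$, and let $E,E'$ be finite sets at distance larger than
$\max_{s\in S}\|s\|$.
Let $w$ be equal to $v$ on $E$, to $v'$ on $E'$, and to $0$ elsewhere.
Since $\gamma>\delta$, a set $F$ which fires for $w$ contains no site where $w$ vanishes.
So $F\subset E\cup E'$.
As no edge joins $E$ to $E'$, either $F\cap E$ fires for $v$, or $F\cap E'$ fires for $v'$.
This is impossible, hence $w\in\Sigma_f$, and $\Sigma_f$ is strongly irreducible.
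By Theorem~\ref{thm-main}, a sofic subshift of $\Sigma_f$ is proper, so it has smaller entropy.
\end{proof}

\end{document}
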